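# Linear cluster states from Bell pairs in the coincidence basis: success rates above 1/4 per pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conversion of $m$ photonic Bell pairs into a $2m$-qubit linear cluster state by passive linear optics and coincidence detection, without ancilla photons or feed-forward. The best known success probability is $(1/4)^{m-1}$. Uskov and co-workers found this value numerically for $m\le4$, and it was later reported to be the global optimum. We show that it is not optimal for any $m\ge5$, and that the gap is exponential in $m$. Explicit interferometers produce the exact cluster state with probability greater than $\frac12(0.261)^{m-1}$. They build up an amplitude imbalance on the end qubit of a growing chain and then use it in place of the attenuators of the optical CZ gate. We also prove that, for unentangled photons added one at a time, no choice of intermediate states improves on the known value $(1/2)^{n-1}$. All results are analytic.

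## 1. Introduction

Cluster states allow a quantum computation to be carried out by single-qubit measurements alone [1]. Photons are easy to transmit and measure, but they do not interact in linear optical elements. Entanglement between them has to be induced by measurement, and so appears only with some probability [2]. In many experiments the measurement is a coincidence count, and a run is kept when every output port contains one photon. The probability of this event typically falls exponentially with the size of the cluster, so the base of the exponential is an important figure of merit.

The traditional way to link two clusters is the coincidence-basis CZ gate, which succeeds with probability 1/9 [3, 4]. Uskov, Alsing, Fanto, Kaplan and Smith [5] optimized the whole interferometer numerically and found much better rates for linear clusters. They obtained $(1/2)^{n-1}$ from $n$ single photons and $(1/4)^{m-1}$ from $m$ Bell pairs, on the basis of computations with up to eight photons. A subsequent paper [6] gave explicit circuits for both rates and reported them to be globally optimal. Zhang *et al* [7] reached the same value $(1/4)^{m-1}$ with non-maximally entangled pairs, by absorbing the attenuators of the CZ gate into the sources. We know of no higher rate in this setting. Schemes based on heralded fusion [8] consume additional photons and belong to a different model.

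The circuits of [6] produce an exact cluster state after every step. This is more than the task requires, since only the final state has to be exact. We allow the two logical values of the end qubit to carry unequal amplitudes, which is an instance of the gauge freedom of matrix product states [9]. The idea that unequal amplitudes can replace attenuators is due to [7]. Our contribution is a way to generate the imbalance from ordinary Bell pairs, for less than it later saves.

## 2. Postselected transformations and their concatenation

A *port* is a pair of modes holding a dual-rail qubit. We write creation operators as commuting variables, so that a Bell pair is $(p_0q_0+p_1q_1)/\sqrt2$. A linear optical device is a substitution

$$a_i\to\sum_j U_{ij}a_j,\qquad \|U\|\le1. \tag{1}$$

As in [5], a non-unitary $U$ is realized by adding vacuum modes and dilating it to a unitary matrix. The number of output ports equals the number of photons. Postselection keeps the monomials that contain exactly one variable from each port, so any event in which a photon is lost is rejected.

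Postselected operations cannot always be concatenated, because a later element may turn a rejected term into an accepted one [10]. Our networks avoid this problem as follows. Each growth step acts on one port, the *carrier*, and on fresh photons. It emits a new carrier and some finished ports, which are never touched again.

Suppose that the carrier enters with one photon, that no photon is lost, and that each finished port receives one photon. Photon-number conservation then leaves exactly one photon in the new carrier. Every sequence of steps starts from a single photon, and two sequences meet only at a final gate acting on their last carriers. By induction, the final coincidence count enforces the one-photon condition after every step. We may therefore multiply the postselected maps of the individual steps, although no intermediate measurement is made.

## 3. Success probability and biased cluster states

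The target is the linear cluster state

$$|C_n\rangle=2^{-n/2}\sum_{a\in\{0,1\}^n}(-1)^{a_1a_2+\dots+a_{n-1}a_n}|a_1\dots a_n\rangle. \tag{2}$$

We require unit fidelity. The postselected output must be $\sqrt s\,|C_n\rangle$ up to a phase, and $s$ is then the success probability. Let $s_m$ denote the supremum of $s$ over all devices (1) acting on $m$ Bell pairs, with $n=2m$.

For $\rho\ge1$ put $F_\rho=\mathrm{diag}(1,\sqrt\rho)$. Our intermediate states have the form

$$\sqrt w\;F_{\rho_L}^{(1)}F_{\rho_R}^{(n)}\,|C_n\rangle , \tag{3}$$

where the superscript labels the qubit acted on. We call $w$ the *weight* and $\rho_L,\rho_R$ the *biases* of the two ends. When both biases equal 1, the weight is the success probability. Two elementary operations on such states will be needed.

*Seeds.* Let $H$ be the Hadamard matrix. Applying $K=\sqrt w\,F_{\rho_L}HF_{\rho_R}$ to one photon of a Bell pair gives the state (3) with $n=2$. This is allowed whenever $\|K\|\le1$. Biases $(1,\rho)$ are therefore available with weight $1/\rho$. For $\rho=15/14$, the symmetric matrix $\sqrt2F_\rho HF_\rho$ has eigenvalues $10/7$ and $-3/2$. Hence biases $(15/14,15/14)$ are available with weight $8/9$.

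*Junctions.* Let $r_0,r_1$ and $r_0',r_1'$ be the modes of the end qubits of two separate chains. Apply the beam splitter

$$r_1\to\frac{r_1+\sqrt2\,r_1'}{\sqrt3},\qquad r_1'\to\frac{r_1'-\sqrt2\,r_1}{\sqrt3}. \tag{4}$$

This is the central element of the CZ gate of [3, 4]. Its postselected action is

$$\mathrm{diag}\left(1,\tfrac1{\sqrt3},\tfrac1{\sqrt3},-\tfrac13\right)=\mathrm{CZ}\,(F_3^{-1}\otimes F_3^{-1}). \tag{5}$$

Two ends of bias 3 are thus joined into one chain whose weight is the product of the two weights, as in [7].

Producing bias 3 with an attenuator costs a factor $1/3$ at each end, which gives the usual $1/9$. A junction beats the rate $1/4$ if the bias can be produced at a factor better than $1/2$ per end. We now show that it can.

## 4. $C_{10}$ and longer linear clusters from Bell states

**Theorem 1.** (a) *For every $m\ge5$,*

$$s_m\ge\frac{425}{416}\left(\frac14\right)^{m-1}. \tag{6}$$

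(b) *Let $v=\left(\frac{224}{225}\right)^2\cdot\frac{99}{100}\cdot\frac{24}{25}\cdot\frac34$ and $G=\frac{32}{9}v^2=1.7746\ldots$ For every $m\ge1$,*

$$s_m\ge\frac{49}{50}\,G^{\lfloor(m-1)/13\rfloor}\left(\frac14\right)^{m-1}>\frac12\,(0.261)^{m-1}. \tag{7}$$

We first give a criterion for a device to add one Bell pair to a biased end. We then exhibit two families of such devices and assemble them.

### Adding one pair

The inputs of a step are the carrier modes $r_0,r_1$ and a Bell pair. The outputs are two finished ports $A,B$ and a new carrier $M$. Let $\mathbf a=(A_1,B_0,B_1,M_0,M_1)^T$ list all output modes except $A_0$. We divide vectors and matrices on these five modes into blocks labelled $A$, $B$ and $M$, and we write

$$R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

**Lemma.** *Let $u\in\mathbb R^5$ be a unit vector, and let $Q$ be a real symmetric $5\times5$ matrix with $\|Q\|\le1$ and $Qu=0$. Define the $2\times2$ matrices*

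$$X=Q_{BM},\qquad T=u_AX+u_BQ_{AM}+Q_{BA}u_M^T. \tag{8}$$

*Suppose that $T=\rho^{-1/2}RX$ and that $X$ has singular values $y\ge x>0$. Then a linear optical device and one Bell pair extend a chain (3) by two qubits at an end of bias $\rho$. The weight is multiplied by $x^2$, and the new end has bias $\rho'=y^2/x^2$.*

*Proof.* Make the unitary change of modes $p_0,q_0=(z_1\pm iz_2)/\sqrt2$ and $p_1,q_1=(z_3\pm iz_4)/\sqrt2$. The Bell pair becomes $\sum_jz_j^2/(2\sqrt2)$.

Since $Qu=0$, we can write $Q=\sum_{j=1}^4\kappa_jv_jv_j^T$. Here $|\kappa_j|\le1$ and the $v_j$ form a real orthonormal basis of $u^\perp$. Consider the substitution

$$r_0\to A_0,\qquad r_1\to u^T\mathbf a,\qquad z_j\to\sqrt{\kappa_j}\;v_j^T\mathbf a, \tag{9}$$

with an imaginary root when $\kappa_j<0$. The six images are mutually orthogonal and have norm at most 1, so (9) is a device of the form (1).

The pair is mapped to $\mathbf a^TQ\mathbf a/(2\sqrt2)$. In this polynomial, a product of two distinct modes $i,j$ has coefficient $Q_{ij}/\sqrt2$. Multiplying by the image of the carrier photon and keeping one variable from each port gives

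$$|0\rangle\to\frac1{\sqrt2}\,|0\rangle_A\sum_{i,j}X_{ij}|i\rangle_B|j\rangle_M,\qquad |1\rangle\to\frac1{\sqrt2}\,|1\rangle_A\sum_{i,j}T_{ij}|i\rangle_B|j\rangle_M. \tag{10}$$

A rotation on $B$ and an orthogonal transformation on $M$ bring $X$ to $\mathrm{diag}(x,y)$. Rotations commute with $R$, so the relation $T=\rho^{-1/2}RX$ is preserved. Equation (10) then reads

$$F_\rho|a\rangle\to\frac x{\sqrt2}\sum_b(-1)^{ab}\,|a\rangle_A\,|a\oplus b\rangle_B\,F_{\rho'}|b\rangle_M.$$

The sign factorizes as $(-1)^{ab}=i^a\,i^b\,i^{-(a\oplus b)}$, so phase shifters on $A$, $M$ and $B$ remove it. A Hadamard transformation on $B$ finally gives

$$F_\rho|a\rangle\to\frac x2\sum_{c,b}(-1)^{ac+cb}\,|a\rangle_A\,|c\rangle_B\,F_{\rho'}|b\rangle_M. \tag{11}$$

Comparison with (2) and (3) proves the claim. ∎

We call $g=4x^2$ the *gain* of a step, so that $g=1$ corresponds to the rate of [5, 6]. In both families below we put $\delta=1-1/\rho$, so $\rho^{-1/2}=\sqrt{1-\delta}$. We use the orthonormal modes

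$$e_i=c_iB_i+d_iM_i,\qquad \bar e_i=d_iB_i-c_iM_i,\qquad d_i=\sqrt{1-c_i^2}\qquad(i=0,1).$$

### A step that increases the bias

Choose $t\in(0,1)$. Set $c_0=\sqrt{1-t}$, $c_1=c_0/\sqrt{1+\delta}$ and $\kappa=\sqrt{1-\delta^2}$. Take

$$u^T\mathbf a=e_0,\qquad \mathbf a^TQ\mathbf a=\delta(A_1^2-e_1^2)+2\kappa A_1e_1-\bar e_0^{\,2}+\bar e_1^{\,2}. \tag{12}$$

Then $Qu=0$, and the other four eigenvalues of $Q$ are $\pm1$. Reading off the blocks in (8), we find

$$X=\begin{pmatrix}c_0d_0&0\\0&-(1+\delta)c_1d_1\end{pmatrix},\qquad T=\kappa\begin{pmatrix}0&c_0d_1\\c_1d_0&0\end{pmatrix}.$$

The choice of $c_1$ gives $\kappa c_1=\sqrt{1-\delta}\,c_0$ and $\kappa c_0=\sqrt{1-\delta}\,(1+\delta)c_1$. These two identities say that $T=\sqrt{1-\delta}\,RX$. The singular values satisfy $x^2=t(1-t)$ and $y^2=(1-t)(t+\delta)$, and so

$$\rho'=1+\frac{1-1/\rho}{t},\qquad g=4t(1-t). \tag{13}$$

We call this step a *pump*. For $\rho=1$ and $t=1/2$ it adds a pair to an unbiased chain with the known probability $1/4$. For general $\rho$, the choice $t=1/2$ still has $g=1$, and it gives $\rho'=3-2/\rho$. A small excess $\rho-1$ is therefore almost doubled, with no loss relative to the rate $1/4$.

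### A step that converts bias into probability

Set $c_0=c_1=1/\sqrt2$ and

$$\alpha=\tfrac12\sqrt\delta,\quad \eta=\sqrt{1-\alpha^2},\quad \lambda=\sqrt{1-4\alpha^2},\quad N=1-3\alpha^2,\quad j=\frac{2\alpha^3}N,\quad k=\frac{\eta^2\lambda}N.$$

The identity $4\alpha^6+(1-\alpha^2)^2(1-4\alpha^2)=(1-3\alpha^2)^2$ shows that $j^2+k^2=1$. Take

$$u^T\mathbf a=\alpha A_1+\eta e_0,\qquad \mathbf a^TQ\mathbf a=2(\eta A_1-\alpha e_0)e_1+2j\,\bar e_0\bar e_1-k(\bar e_0^{\,2}-\bar e_1^{\,2}). \tag{14}$$

Again $Qu=0$ and the other eigenvalues are $\pm1$. Since $\alpha+j=\alpha\eta^2/N$, the blocks (8) are, in terms of Pauli matrices,

$$X=\frac{k\sigma_z-(\alpha+j)\sigma_x}2=\frac{\eta^2}{2N}(\lambda\sigma_z-\alpha\sigma_x),$$

$$T=\alpha X+\frac{\eta^2}2\sigma_x=\frac{\eta^2\lambda}{2N}(\lambda\sigma_x+\alpha\sigma_z).$$

Now $R\sigma_z=\sigma_x$ and $R\sigma_x=-\sigma_z$, so $T=\lambda RX$ with $\lambda=\rho^{-1/2}$. Because $\lambda^2+\alpha^2=N$, we have $x^2=y^2=\eta^4/(4N)$. Thus

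$$\rho'=1,\qquad g=\frac{(1-\delta/4)^2}{1-3\delta/4}. \tag{15}$$

We call this a *balancing step*. Its gain exceeds 1 for every $\rho>1$. The devices (12) and (14) are both unitary on their six modes.

### Proof of Theorem 1

(a) Start from a seed with biases $(1,18/17)$ and weight $17/18$. Three pumps with $t=1/2$, each of gain 1, change the bias of the right end as

$$\frac{18}{17}\to\frac{10}9\to\frac65\to\frac43.$$

A balancing step with $\delta=1/4$ has gain $225/208$ and returns the bias to 1. Five pairs have now been used, and the output is $|C_{10}\rangle$ with probability

$$\frac{17}{18}\cdot\frac{225}{208}\cdot\frac1{4^4}=\frac{425}{416}\cdot\frac1{4^4}.$$

Further pumps with $\rho=1$ and $t=1/2$ give (6) for all $m\ge5$.

(b) Table 1 lists six pumps that raise the bias from $15/14$ to 3. Each column follows from (13). The product of the six gains is $v=0.7064\ldots$

| Input bias $\rho$ | 15/14 | 8/7 | 5/4 | 10/7 | 5/3 | 2 |
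|---|---|---|---|---|---|---|
| $t$ | 7/15 | 1/2 | 7/15 | 9/20 | 2/5 | 1/4 |
| Output bias $\rho'$ | 8/7 | 5/4 | 10/7 | 5/3 | 2 | 3 |
| Gain $g$ | 224/225 | 1 | 224/225 | 99/100 | 24/25 | 3/4 |

Table 1. A sequence of pumps that prepares one end of a chain for a junction.

An *inner block* starts from the seed with biases $(15/14,15/14)$ and applies this sequence at both ends. It uses 13 pairs, has biases $(3,3)$, and has weight

$$\frac89\,v^2\,4^{-12}=G\,4^{-13}. \tag{16}$$

An *outer block* starts from the seed with biases $(1,15/14)$ and applies the sequence at the biased end. It uses 7 pairs, has biases $(1,3)$, and has weight $\frac{14}{15}v\,4^{-6}$. The product of the weights of two outer blocks is

$$\left(\frac{14}{15}\right)^2v^2\,4^{-12}=\frac{49}{50}\,G\,4^{-13}. \tag{17}$$

Write $m-1=13J+I$ with $0\le I\le12$. If $J=0$, the first inequality in (7) already follows from unbiased pumps.

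If $J\ge1$, place $J-1$ inner blocks between two outer blocks and join adjacent ends by the junction (4). Every end that enters a junction has bias 3, and the two free ends have bias 1. By (5), (16) and (17), the result is an exact linear cluster state. It is made from $13J+1$ pairs with probability $\frac{49}{50}G^J4^{-13J}$. Adding the remaining $I$ pairs by unbiased pumps proves the first inequality in (7).

For the second inequality, note that $1.044^{13}<1.76<G<1.78$. Hence

$$\frac{49}{50}G^J>\frac{49}{50\,G}\,G^{(m-1)/13}>\frac12(1.044)^{m-1},$$

and $1.044/4=0.261$. ∎

Table 2 shows the size of the improvement. Theorem 1 is consistent with the numerical data of [5], which end at $m=4$. The formula inferred from those data fails at the next value of $m$.

| | $C_{10}$ | $C_{28}$ | $C_{54}$ | $C_{106}$ | $C_{210}$ |
|---|---|---|---|---|---|
| Bell pairs $m$ | 5 | 14 | 27 | 53 | 105 |
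| Ratio to $(1/4)^{m-1}$ | 1.02 | 1.73 | 3.08 | 9.7 | 96 |

Table 2. Success probability of the schemes of Theorem 1 divided by the rate of [5–7], rounded down.

## 5. Linear clusters from product states

One may ask whether biased intermediate states also help when the inputs are unentangled photons. We show that they do not if the photons are added one at a time.

Call a network *sequential* if it has the following form. Photon 1 enters a set of carrier modes. For $k=1,\dots,n-1$, stage $k$ applies a device (1) to the carrier modes and photon $k+1$, and emits port $k$ and a new set of carrier modes. A last device maps the carrier to port $n$. The number of carrier modes is arbitrary, and nothing is assumed about the intermediate states.

Polarizing beam splitter chains are of this form and attain $(1/2)^{n-1}$ [6, 11]. The single-photon step was solved in [6] under the requirement that it map a cluster state to a cluster state. The next result removes that requirement.

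**Theorem 2.** *A sequential network that produces $|C_n\rangle$ from $n\ge2$ single photons has $s\le(1/2)^{n-1}$.*

*Proof.* Assume $s>0$. As in Section 2, the carrier holds one photon in every accepted term. Let $\Psi_k$ be the postselected state after stage $k$. Let $\Phi_k$ be the linear map from the carrier to ports $k+1,\dots,n$ that the rest of the network implements.

Projecting the carrier onto $(\ker\Phi_k)^\perp$ is a device of the form (1). It changes neither the output nor any of the maps $\Phi_l$. We include this projection in every stage, so that $\Phi_k$ is injective on the carrier support of $\Psi_k$.

Define orthonormal states of the first $k$ ports by

$$L_a^1=|a\rangle,\qquad L_a^k=\frac1{\sqrt2}\sum_b(-1)^{ab}L_b^{k-1}\otimes|a\rangle .$$

By (2), $|C_n\rangle$ is a sum of the two terms $L_0^k$ and $L_1^k$, tensored with orthogonal vectors of norm $1/\sqrt2$. Injectivity of $\Phi_k$ then implies

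$$\Psi_k=\sum_aL_a^k\otimes\gamma_a^k$$

with linearly independent carrier vectors $\gamma_0^k,\gamma_1^k$. Let $\Delta_k$ be the area they span, that is, the square root of their Gram determinant. The last device is a contraction and cannot increase areas, so $\Delta_{n-1}\ge s/2$.

Fix a stage $k$. Let $A$ and $M$ be the components of its mode map in port $k$ and in $W=\mathrm{span}(\gamma_0^k,\gamma_1^k)$. Let $f$ be the mode of the fresh photon, and put $e=Af$ and $\mu=Mf$. Then $\|e\|^2+\|\mu\|^2\le1$, so $\|e\|\|\mu\|\le1/2$. A carrier photon in mode $h$ gives the postselected output

$$Ah\otimes\mu+e\otimes Mh. \tag{18}$$

For $k=1$, with $h$ the mode of photon 1, this yields

$$\Delta_1=|\det(Ah,e)|\,|\det(Mh,\mu)|\le\|Ah\|\|Mh\|\,\|e\|\|\mu\|\le\tfrac14 .$$

For $k\ge2$ put $h_a=(\gamma_0^{k-1}+(-1)^a\gamma_1^{k-1})/\sqrt2$. These two vectors span the area $\Delta_{k-1}$. The recursion for $L_a^k$ shows that

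$$Ah_a\otimes\mu+e\otimes Mh_a=|a\rangle\otimes\gamma_a^k\qquad(a=0,1). \tag{19}$$

Neither $e$ nor $\mu$ can vanish, since otherwise the two right-hand sides would share a tensor factor. Reducing (19) modulo $e$ in the first factor and modulo $\mu$ in the second shows that, for each $a$, either $|a\rangle\parallel e$ or $\gamma_a^k\parallel\mu$. Each alternative can hold for only one value of $a$. After relabelling, we may assume $e\parallel|1\rangle$ and $\gamma_0^k\parallel\mu$.

Let $\nu\in W$ be a unit vector orthogonal to $\mu$. The map $h\mapsto(\langle0|Ah\rangle,\langle\nu|Mh\rangle)$ is a contraction. By (19) it sends $h_0$ to $(\beta_0,0)$ and $h_1$ to $(0,\beta_1)$, where

$$|\beta_0|=\frac{\|\gamma_0^k\|}{\|\mu\|},\qquad|\beta_1|=\frac{|\langle\nu|\gamma_1^k\rangle|}{\|e\|}.$$

Therefore

$$\Delta_{k-1}\ge|\beta_0\beta_1|=\frac{\Delta_k}{\|e\|\|\mu\|}\ge2\Delta_k.$$

Combining the three estimates gives $s\le2\Delta_{n-1}\le2\cdot2^{-(n-2)}\cdot\frac14=(1/2)^{n-1}$. ∎

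## 6. Conclusions

The rate $(1/4)^{m-1}$ is not the maximal success probability for fusing $m$ Bell pairs into a linear cluster state in the coincidence basis. It is exceeded for every $m\ge5$, and the asymptotic rate per pair is at least 0.261. The schemes use the same resources as those of [5, 6] and have unit fidelity for ideal pairs and optics. Their advantage comes from intermediate states that are not exact cluster states. An optimization that demands an exact cluster after each step cannot find them.

References [5, 6] also concluded that the entanglement of a Bell pair does not raise the growth rate, since two single photons can be added with the same probability $1/4$. Theorems 1 and 2 show that Bell pairs give an exponential advantage over every scheme that adds single photons one at a time.

We do not claim that 0.261 is optimal. The exact rate for Bell pairs remains open, as do proofs of optimality for $2\le m\le4$ and the validity of the single-photon bound for networks that are not sequential.
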